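\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
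\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\inv}{^{-1}}
\newcommand{\compl}{^{\scriptscriptstyle\complement}}
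\newcommand{\pt}[1]{^{\otimes #1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\modd}{\mathrm{mod}\text{-}}

\title{Residue functors without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every prime of a tensor triangulated category with a model is the kernel of a tensor functor to a category whose spectrum is a point.
For such categories this solves a problem of Balmer, previously settled under the assumption that all objects are dualizable.
Over the rationals, the target can be chosen to be a tensor-triangular field.
\end{abstract}

\maketitle

\section{Introduction}

A commutative ring~$R$ has many homomorphisms to fields. Here are three ways to say so.
\begin{enumerate}[\indent(A)]
\item\label{it:A}
Every prime ideal of~$R$ is the kernel of a homomorphism to a field.
\item\label{it:B}
An element of~$R$ that is killed by all homomorphisms to fields is nilpotent.
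\item\label{it:C}
Every proconstructible subset of~$\Spec(R)$ is the image of the spectrum of an $R$-algebra, for instance of a product of fields.
\end{enumerate}
Behind these statements lies a single fact: a multiplicative subset of~$R$ that avoids zero continues to avoid zero in a suitable field.

In his ICM address, Balmer asked for the analog of~\eqref{it:A} in tensor-triangular geometry~\cite[\S\,4.3]{Bal10}. Given a tt-category~$\cK$ and a prime $\cP\in\Spc(\cK)$, one wants a tt-functor
\begin{equation}
\label{eq:residue}
F\colon \cK\to\cF
\qquad\text{such that}\qquad
\Spc(\cF)=\{0\}
\quad\text{and}\quad
\Ker(F)=\cP.
\end{equation}
We call this a \emph{residue functor at~$\cP$}. Ideally, $\cF$ should moreover be a \emph{tt-field} in the sense of \textsl{loc.\,cit.}, meaning that $x\otimes-$ is faithful for every non-zero object~$x$ of~$\cF$.

The general results so far concern \emph{rigid} categories, in which all objects have duals. Balmer, Krause and Stevenson~\cite{BKS19,Bal20} constructed abelian substitutes for~$\cF$, the homological residue fields. More recently, Barthel, Hyslop and Ramzi~\cite[Theorem~C]{BHR26} obtained actual residue functors for every rigid~$\cK$ with an enhancement, using a theorem of Burklund~\cite{Bur22}. However, the spectrum is defined without rigidity, and so is the problem. Natural non-rigid examples include right bounded derived categories of commutative rings~\cite{MT17} and derived categories of quivers with the pointwise tensor product~\cite{LS13}. They cannot be reduced to the rigid case. Indeed, $\cK$ may have no tt-functor to any non-zero rigid category (Example~\ref{exa:Dminus}), and it may have primes that no homological residue field sees (Example~\ref{exa:graded}).

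We solve the problem with no dualizability assumption. By a \emph{model} we mean an underlying stable symmetric monoidal $\infty$-category (Hypothesis~\ref{hyp:K}).

\begin{thm}[Corollary~\ref{cor:residue}]
\label{thm:residue-intro}
Let $\cK$ be an essentially small tt-category with a model. Every prime~$\cP$ of~$\cK$ admits a residue functor $F\colon\cK\to\cF$. One can arrange that $0$ and~$\cF$ are the only tt-ideals of~$\cF$.
\end{thm}

In characteristic zero we reach tt-fields.

\begin{thm}[Corollary~\ref{cor:field}]
\label{thm:field-intro}
Suppose in addition that $\cK$ is $\bbQ$-linear. Then $\cF$ can be chosen so that, for every non-zero $x\in\cF$, the unit is a direct summand of $x\otimes b$ for some~$b\in\cF$. In particular, $\cF$ is a tt-field. Moreover, $\cF$ has a model and $F$ lifts to the models.
\end{thm}

As for rings, both results follow from a statement about multiplicative sets. Their elements are now \emph{morphisms}, with arbitrary sources and targets.

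\begin{thm}[Theorems~\ref{thm:main} and~\ref{thm:rational}]
\label{thm:main-intro}
Let $\cK$ be an essentially small tt-category with a model. Let $S$ be a set of morphisms in~$\cK$ such that no finite tensor product of elements of~$S$ is zero. Then there is a residue functor $F\colon \cK\to\cF$, at some prime, such that $F(S)$ has the same property. If $\cK$ is $\bbQ$-linear, one can take $\cF$ to be a tt-field.
\end{thm}

Applying this to a single morphism gives the analog of~\eqref{it:B}. In the rigid case, a nilpotence theorem of this kind is due to Barthel and Chedalavada~\cite[Theorem~1.2]{BC26}, following the homological version of~\cite{Bal20}.

\begin{thm}[Corollary~\ref{cor:nilpotence}]
\label{thm:nil-intro}
Let $\cK$ be as above. A morphism of~$\cK$ is $\otimes$-nilpotent if and only if its image under every residue functor is $\otimes$-nilpotent.
\end{thm}

Regarding~\eqref{it:C}, Balmer, Kommerell and Van Rooy~\cite[\S\,3]{BKV26} realize the proconstructible subsets of~$\Spc(\cK)$, for $\cK$ rigid, as spectra of abelian quotients of the module category. We realize them by tt-functors, again without rigidity.

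\begin{thm}[Theorem~\ref{thm:image}]
\label{thm:image-intro}
Let $\cK$ be as above. A subset of~$\Spc(\cK)$ is the image of $\Spc(F)$ for some tt-functor $F\colon\cK\to\cL$ if and only if it is proconstructible.
\end{thm}

Here is the idea. To build a residue functor at~$\cP$, one must force every object $a\notin\cP$ to generate the unit ideal. When $a$ has a dual, this is done by making the fiber of the coevaluation $\unit\to a^\vee\otimes a$ nilpotent. In general there may be no non-zero morphism at all between $\unit$ and the ideal generated by~$a$. In Section~\ref{sec:pairings} we therefore adjoin half of a duality, namely a new object~$b$ and a pairing
\[
q\colon a\otimes b\to\unit,
\]
subject to no relation. Adjoining a full duality can collapse the category, but the pairing alone is always non-degenerate (Proposition~\ref{prop:pairing}). It remains to make the \emph{cofiber} of~$q$ nilpotent. In the opposite category, $q$ is a morphism out of the unit. There we can use the tools of the rigid theory, namely telescopes as in~\cite{BC26} and Burklund's quotients as in~\cite{BHR26}; see Section~\ref{sec:unit}. The two steps are combined in Section~\ref{sec:residue}, and Section~\ref{sec:rational} treats the rational case.

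Some things are left open. We say nothing about tt-categories without a model, and we obtain tt-fields only over~$\bbQ$. Also, for rigid~$\cK$ the theorem of~\cite{BHR26} gives more than Theorem~\ref{thm:residue-intro}: it needs a weaker enhancement, and its target is rigid with a single homological prime.

\tableofcontents

\section{Preliminaries and notation}

A \emph{tt-category} is an essentially small triangulated category with a symmetric monoidal structure that is exact in each variable. A \emph{tt-functor} is an exact symmetric monoidal functor, and a \emph{tt-ideal} is a thick $\otimes$-ideal. We write $\ideal{a}$ for the tt-ideal generated by~$a$, and $\supp(a)=\{\cP\in\Spc(\cK)\mid a\notin\cP\}$. See~\cite{Bal05}. We often write $a\otimes f$ for $\id_a\otimes f$.

\begin{hyp}
\label{hyp:K}
A \emph{$2$-ring} is a small stable symmetric monoidal $\infty$-category whose tensor product is exact in each variable. Morphisms of $2$-rings are exact symmetric monoidal functors. From now on, $\cK=\Ho(\sK)$ is the homotopy category of a $2$-ring~$\sK$, called its \emph{model}. We assume neither that $\cK$ is rigid nor that it is idempotent-complete. Essentially small categories are tacitly replaced by equivalent small ones. In any $\infty$-category, $\Hom$ denotes homotopy classes of maps, and equalities of maps are meant in the homotopy category.
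\end{hyp}

\begin{dfn}
A tt-category~$\cF$ is \emph{simple} if $\cF\neq0$ and its only tt-ideals are $0$ and~$\cF$.
\end{dfn}

\begin{rec}
\label{rec:simple}
Every non-zero tt-category~$\cL$ has a maximal proper tt-ideal~$\cJ$, and such an ideal is prime~\cite[Proposition~2.3]{Bal05}. The Verdier quotient $\cL/\cJ$ is then simple. In particular, the spectrum of a simple tt-category is~$\{0\}$. So every tt-functor to a simple tt-category is a residue functor~\eqref{eq:residue} at its kernel.
\end{rec}

\begin{dfn}
\label{dfn:consistent}
A family~$S$ of morphisms in a tt-category is \emph{consistent} if
\[
s_1\otimes\cdots\otimes s_n\neq0
\qquad\text{for all $n\ge0$ and all $s_1,\ldots,s_n\in S$.}
\]
Repetitions are allowed. For $n=0$ the condition reads $\id_\unit\neq0$.
\end{dfn}

\begin{rec}
\label{rec:2-rings}
We use the following constructions of $2$-rings.
\begin{enumerate}[\rm(a)]
\item
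The opposite $\sK\op$ is a $2$-ring, with homotopy category~$\cK\op$.
\item
For every tt-ideal~$\cJ$, the Verdier quotient $\cK\to\cK/\cJ$ comes from a morphism of $2$-rings~\cite[Theorems~I.3.3 and~I.3.6]{NS18}. Its kernel is~$\cJ$.
\item
Filtered colimits of $2$-rings are computed on underlying $\infty$-categories and commute with~$\Ho(-)$. See~\cite[Proposition~1.1.4.6 and Corollary~3.2.3.2]{HA}.
\item
The Ind-completion $\Ind(\sK)$ is a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable~\cite[\S\,4.8.1]{HA}. It contains $\sK$ as a full symmetric monoidal subcategory of compact generators. In particular, its unit is compact.
\item
In a presentable stable symmetric monoidal $\infty$-category as in~(d), any set of objects \emph{generates} a $2$-ring: the smallest full stable subcategory that contains these objects and the unit and is closed under~$\otimes$.
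\end{enumerate}
\end{rec}

\begin{rec}
\label{rec:modules}
Let $\sC=\Ind(\sK)$ and let $R$ be an $\EE_4$-algebra in~$\sC$. Then the presentable stable $\infty$-category $\Mod_R(\sC)$ of right $R$-modules is $\EE_3$-monoidal, with a tensor product preserving colimits in each variable. The free module functor
\[
\Phi\colon\sC\to\Mod_R(\sC)
\]
is $\EE_3$-monoidal and preserves colimits. See~\cite[Theorems~4.8.5.16 and~5.1.2.2]{HA}. An $\EE_3$-monoidal structure on an ordinary category is a symmetric monoidal structure, so $\Phi$ is symmetric monoidal on homotopy categories.

The right adjoint of~$\Phi$ is conservative and preserves colimits. Hence $\Phi(\sK)$ is a set of compact generators. The compact objects form the thick closure of~$\Phi(\sK)$, so they contain the unit and are closed under~$\otimes$.

We call a tt-functor $\cK\to\cF$ \emph{$\EE_3$-enhanced} if it comes from an exact $\EE_3$-monoidal functor $\sK\to\sF$, where $\sF$ is a small stable $\EE_3$-monoidal $\infty$-category with biexact tensor product.
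\end{rec}

Our $\EE_4$-algebras come from the following result.

\begin{thm}[{Burklund \cite[Theorem~1.5]{Bur22}}]
\label{thm:Burklund}
Let $I\xrightarrow{v}\unit\xrightarrow{\eta}E$ be a cofiber sequence in~$\Ind(\sK)$. Suppose that $E\otimes\eta\colon E\to E\otimes E$ has a retraction. Then for every $n\geq1$ the cofiber of $v\pt{(n+1)}\colon I\pt{(n+1)}\to\unit$ carries an $\EE_n$-algebra structure whose unit is the canonical map.
\end{thm}

\section{Generic pairings}
\label{sec:pairings}

In this section we convert arbitrary morphisms into morphisms with target~$\unit$, without changing which tensor products vanish. The construction is a many-object form of the category of symmetric spectra~\cite{Hov01}, taken before any stabilization.

\begin{cons}
\label{cons:pairing}
Let $\sC=\Ind(\sK)$. Let $\Gamma$ be the groupoid of finite sets~$T$ whose elements are labelled by objects of~$\sK$, with label-preserving bijections as morphisms. It is symmetric monoidal under disjoint union. Equip $\sD=\Fun(\Gamma,\sC)$ with the Day convolution
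\[
(M\otimes N)(T)=\bigoplus_{T=T'\sqcup T''}M(T')\otimes N(T'').
\]
Placing an object at $T=\varnothing$ is a symmetric monoidal functor $\sC\to\sD$, which we omit from the notation. For $T\in\Gamma$, let $G_T\in\sD$ be the left Kan extension of $\unit\in\sC$ along $\{T\}\to\Gamma$. Then $G_T\otimes G_{T'}\simeq G_{T\sqcup T'}$ and
\begin{equation}
\label{eq:G_T}
\Hom_{\sD}(x\otimes G_T,M)\cong\Hom_{\sC}(x,M(T))
\qquad\text{for $x\in\sC$ and $M\in\sD$.}
\end{equation}
Write $G_a$ for $G_T$ when $T$ is a singleton with label~$a$. Consider the object
\[
V=\bigoplus_{a\in\sK}a\otimes G_a.
\]
Its value on a singleton with label~$a$ is~$a$, and it vanishes on sets of cardinality other than one. Let
\[
A=\Sym(V)=\bigoplus_{n\ge0}(V\pt{n})_{h\Sigma_n}
\]
be the free commutative algebra on~$V$ in~$\sD$.

Define $\sK^+$ to be the $2$-ring generated in $\Mod_A(\sD)$ by the free modules
\[
\iota(x)\coloneqq x\otimes A
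\qquad\text{and}\qquad
b_a\coloneqq G_a\otimes A
\]
for all $x,a\in\sK$, and set $\cK^+=\Ho(\sK^+)$. We have a morphism of $2$-rings $\iota\colon\sK\to\sK^+$. For every~$a$, the map $a\otimes G_a\to V\to A$ extends $A$-linearly to a morphism in~$\cK^+$
\[
q_a\colon\iota(a)\otimes b_a\to\unit.
\]
\end{cons}

The pairings $q_a$ are jointly non-degenerate, in the following sense.

\begin{prop}
\label{prop:pairing}
Let $x,a_1,\ldots,a_n\in\cK$, with $n\geq0$, and set $b=b_{a_1}\otimes\cdots\otimes b_{a_n}$. Write $q\colon\iota(a_1\otimes\cdots\otimes a_n)\otimes b\to\unit$ for $q_{a_1}\otimes\cdots\otimes q_{a_n}$, after reordering the factors. Then the map
\[
\Hom_{\cK}(x,a_1\otimes\cdots\otimes a_n)\longrightarrow\Hom_{\cK^+}(\iota(x)\otimes b,\unit),
\qquad
f\longmapsto q\circ(\iota(f)\otimes b)
\]
is an isomorphism.
\end{prop}

\begin{proof}
Let $T=\{1,\ldots,n\}$, where $i$ has label~$a_i$, and put $a=a_1\otimes\cdots\otimes a_n$. Then $\iota(x)\otimes b$ is the free $A$-module on $x\otimes G_T$. By~\eqref{eq:G_T} we have an isomorphism, natural in~$x$,
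\[
\Hom_{\cK^+}(\iota(x)\otimes b,\unit)\cong\Hom_{\sC}(x,A(T)).
\]
For $x=a$, let $\mu\colon a\to A(T)$ correspond to~$q$. The map in the statement is composition with~$\mu$. So it suffices to show that $\mu$ is an equivalence.

Since $V$ is concentrated on singletons, we have $A(T)=(V\pt{n}(T))_{h\Sigma_n}$ and
\[
V\pt{n}(T)=\bigoplus_{\sigma\colon\{1,\ldots,n\}\xrightarrow{\sim}T}a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(n)}.
\]
The morphism~$q$ is the $A$-linear extension of the $n$-fold multiplication $a\otimes G_T\to V\pt{n}\to A$. Hence $\mu$ is the inclusion of the summand $\sigma=\id$, followed by the projection to homotopy orbits. The group~$\Sigma_n$ permutes the summands simply transitively, even when some labels coincide. Therefore this inclusion exhibits $V\pt{n}(T)$ as the free $\Sigma_n$-object on~$a$, whose homotopy orbits are~$a$.
\end{proof}

\begin{cor}
\label{cor:hat}
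For a morphism $s\colon x\to a$ in~$\cK$, define
\[
\hat s\coloneqq q_a\circ(\iota(s)\otimes b_a)\colon\ \iota(x)\otimes b_a\to\unit.
\]
If $S$ is a consistent family in~$\cK$, then $\{\hat s\}_{s\in S}$ is a consistent family in~$\cK^+$.
\end{cor}

\begin{proof}
Up to reordering the factors of the source, the isomorphism of Proposition~\ref{prop:pairing} sends $s_1\otimes\cdots\otimes s_n$ to $\hat s_1\otimes\cdots\otimes\hat s_n$.
\end{proof}

\begin{rem}
The auxiliary objects~$b_a$ matter. If one freely adjoins a morphism $a\to\unit$ instead, its $n$-th tensor power is governed by the projection $a\pt{n}\to(a\pt{n})_{h\Sigma_n}$. This can vanish, for example for $a=\Sigma\unit$ and $n=2$ over~$\bbQ$. Tensoring with~$G_a$ makes the action of~$\Sigma_n$ free.
\end{rem}

\section{Morphisms out of the unit}
\label{sec:unit}

We now consider a consistent family of morphisms $\alpha_i\colon\unit\to z_i$ in~$\cK$, indexed by a set~$\Lambda$. Choose exact triangles
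\begin{equation}
\label{eq:triangles}
y_i\xrightarrow{w_i}\unit\xrightarrow{\alpha_i}z_i\to\Sigma y_i.
\end{equation}
Our goal is to make all~$w_i$ nilpotent in a simple tt-category in which the~$\alpha_i$ remain consistent. As we are free to adjoin non-dualizable objects, we can first reduce to a single morphism.

\begin{lem}
\label{lem:merge}
There exist a fully faithful morphism of $2$-rings $\sK\to\sK'$ and a morphism $\alpha\colon\unit\to z$ in~$\sK'$ that is not $\otimes$-nilpotent and factors through every~$\alpha_i$.
\end{lem}

\begin{proof}
In $\Ind(\sK)$, let $\alpha\colon\unit\to z$ be the cofiber of $(w_i)_i\colon\bigoplus_{i\in\Lambda}y_i\to\unit$. Since $\alpha w_i=0$, it factors through every~$\alpha_i$. It is the filtered colimit of the cofibers $\alpha_J\colon\unit\to z_J$ of the maps $\bigoplus_{i\in J}y_i\to\unit$, for $J\subseteq\Lambda$ finite.

Suppose that $\alpha\pt{n}=0$. As $\unit$ is compact and $z\pt{n}=\colim_J z_J\pt{n}$, we get $\alpha_J\pt{n}=0$ for some finite~$J$. The morphism $\bigotimes_{j\in J}\alpha_j$ factors through~$\alpha_i$ for each $i\in J$, so it kills the corresponding~$w_i$. It therefore factors through~$\alpha_J$. This gives $(\bigotimes_{j\in J}\alpha_j)\pt{n}=0$, contradicting consistency. Hence $\alpha$ is not $\otimes$-nilpotent. Let $\sK'\subseteq\Ind(\sK)$ be the $2$-ring generated by $\sK$ and~$z$.
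\end{proof}

The next lemma is due to Barthel and Chedalavada. We include their short argument, so that the reader can see that no duals are involved.

\begin{lem}[{\cite[Lemma~2.2 and Proposition~2.3]{BC26}}]
\label{lem:telescope}
Let $\alpha\colon\unit\to z$ be a morphism in~$\sK$. In $\Ind(\sK)$, form the telescope
\[
E=\colim\big(\unit\xrightarrow{\ \alpha\ }z\xrightarrow{\alpha\otimes z}z\pt{2}\xrightarrow{\alpha\otimes z\pt{2}}z\pt{3}\to\cdots\big)
\]
with its canonical map $\eta\colon\unit\to E$. Then $E\otimes\eta\colon E\to E\otimes E$ has a retraction.
\end{lem}

\begin{proof}
For every $c\in\sK$, precomposition with $\alpha\otimes c$ is a surjection
\[
\Hom(z\otimes c,E)\to\Hom(c,E).
\]
Indeed, a map $c\to E$ comes from some $g\colon c\to z\pt{n}$ by compactness, and a preimage is represented by $z\otimes g\colon z\otimes c\to z\pt{(n+1)}$.

Let $w\colon y\to\unit$ be the fiber of~$\alpha$. By the above, the tower $\{\Hom(z\pt{n}\otimes\Sigma y,E)\}_n$ has surjective transition maps. The Milnor sequence therefore gives
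\[
\Hom(E\otimes y,E)\cong\lim_n\Hom(z\pt{n}\otimes y,E).
\]
The $n$-th component of $E\otimes w$ factors through $\alpha\otimes z\pt{n}\otimes w$, which is zero because $\alpha\otimes w\cong\alpha\circ w=0$. So $E\otimes w=0$, and $E\otimes\alpha$ has a retraction $r\colon E\otimes z\to E$.

Define $r_n\colon E\otimes z\pt{n}\to E$ by $r_0=\id_E$ and $r_{n+1}=r_n\circ(r\otimes z\pt{n})$. Then we have $r_{n+1}\circ(E\otimes\alpha\otimes z\pt{n})=r_n$. Hence there is a map $E\otimes E=\colim_n E\otimes z\pt{n}\to E$ that restricts to every~$r_n$. Its composite with $E\otimes\eta$ is $r_0=\id_E$.
\end{proof}

\begin{prop}
\label{prop:out}
Let $\{\alpha_i\colon\unit\to z_i\}_{i\in\Lambda}$ be a consistent family in~$\cK$, with fibers~$w_i$ as in~\eqref{eq:triangles}. There exists an $\EE_3$-enhanced tt-functor $F\colon\cK\to\cF$ to a simple tt-category such that:
\begin{enumerate}[\rm(a)]
\item
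The family $\{F(\alpha_i)\}_{i\in\Lambda}$ is consistent.
\item
We have $F(w_i)\pt{5}=0$ for all $i\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $\sK$ by the $2$-ring~$\sK'$ of Lemma~\ref{lem:merge}, we may assume that $\sK$ contains a morphism $\alpha\colon\unit\to z$ that is not $\otimes$-nilpotent and factors through every~$\alpha_i$. Let $\sC$ be the Ind-completion of this new~$\sK$, so that $z$ is compact in~$\sC$. Let $\eta\colon\unit\to E$ be the telescope of~$\alpha$ and let $v\colon I\to\unit$ be its fiber. We have $\eta\neq0$, since $\unit$ is compact and $\alpha$ is not $\otimes$-nilpotent.

By Lemma~\ref{lem:telescope} and Theorem~\ref{thm:Burklund}, the cofiber
\[
I\pt{5}\xrightarrow{v\pt{5}}\unit\xrightarrow{\ u\ }R
\]
is an $\EE_4$-algebra with unit~$u$. Since $v\pt{5}$ factors through~$v$, the non-zero map~$\eta$ factors through~$u$. Thus $R\neq0$. Let $\Phi\colon\sC\to\sM\coloneqq\Mod_R(\sC)$ be as in Recollection~\ref{rec:modules}, and let $\cL$ be the homotopy category of compact objects in~$\sM$. It is a non-zero tt-category. Choose a maximal proper tt-ideal $\cJ\subset\cL$ and define
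\[
F\colon\cK\xrightarrow{\ \Phi\ }\cL\longrightarrow\cF\coloneqq\cL/\cJ.
\]
The tt-category $\cF$ is simple.

Let $\sN\subseteq\sM$ be the localizing subcategory generated by~$\cJ$. It is a $\otimes$-ideal because $\cL$ generates~$\sM$. By~\cite[Theorem~2.1 and Lemma~2.2]{Nee92}, the compact objects of~$\sM$ that lie in~$\sN$ are those of~$\cJ$, and $\cL/\cJ$ embeds fully faithfully into $\Ho(\sM/\sN)$. The localization $\sM\to\sM/\sN$ is $\EE_3$-monoidal by~\cite[Proposition~2.2.1.9]{HA}. So $F$ is $\EE_3$-enhanced.

We prove~(b). The morphism $\Phi(v\pt{5})$ is adjoint to $u\circ v\pt{5}=0$, hence vanishes. Since $\eta$ factors through~$\alpha$, and so through~$\alpha_i$, we have $\eta w_i=0$. Thus $w_i$ factors through~$v$ and $\Phi(w_i)\pt{5}=0$.

We prove~(a). As $\alpha\pt{n}$ factors through every $\alpha_{i_1}\otimes\cdots\otimes\alpha_{i_n}$, it suffices to show that $F(\alpha)$ is not $\otimes$-nilpotent. Suppose that $F(\alpha)\pt{n}=0$ for some $n\geq1$. This means that $\Phi(\alpha)\pt{n}$ factors through an object of~$\cJ$. Now $\Phi(E)$ is the colimit of the sequence
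\[
\Phi(z)\pt{nj}\xrightarrow{\Phi(\alpha)\pt{n}\otimes\id}\Phi(z)\pt{n(j+1)},
\qquad j\geq0,
\]
and each of these maps factors through an object of~$\cJ$. Interleaving, we see that $\Phi(E)$ is also the colimit of a sequence of objects of~$\cJ$. Hence $\Phi(E)\in\sN$.

The object~$R$ has a finite filtration with subquotients $I\pt{j}\otimes E$ for $0\le j\le4$. Since $\sN$ is a $\otimes$-ideal, we get $\Phi(R)\in\sN$. But $\Phi(u)\colon\Phi(\unit)\to\Phi(R)$ is split by the multiplication of~$R$. So the unit of~$\sM$ belongs to~$\sN$. Being compact, it belongs to~$\cJ$. This contradicts the properness of~$\cJ$.
\end{proof}

What we actually need is the dual statement.

\begin{cor}
\label{cor:in}
Let $\{p_i\colon c_i\to\unit\}_{i\in\Lambda}$ be a consistent family in~$\cK$, with cofibers $h_i\colon\unit\to\cone(p_i)$. There exists an $\EE_3$-enhanced tt-functor $F\colon\cK\to\cF$ to a simple tt-category such that $\{F(p_i)\}_{i\in\Lambda}$ is consistent and $F(h_i)\pt{5}=0$ for all~$i$.
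\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:out} to~$\sK\op$ and pass to the opposite of the resulting functor. Consistency, simplicity and the existence of an $\EE_3$-enhancement are all invariant under taking opposites.
\end{proof}

\section{Residue functors}
\label{sec:residue}

We can now prove the central result and draw its consequences. We keep Hypothesis~\ref{hyp:K}.

\begin{thm}
\label{thm:main}
Let $S$ be a consistent family of morphisms in~$\cK$. There exists an $\EE_3$-enhanced tt-functor $F\colon\cK\to\cF$ to a simple tt-category with the following properties.
\begin{enumerate}[\rm(a)]
\item\label{it:main-a}
The family $F(S)$ is consistent.
\item\label{it:main-b}
For every $s\colon x\to a$ in~$S$, there are an object $b\in\cF$ and a morphism $q\colon F(a)\otimes b\to\unit$ such that the cofiber $h\colon\unit\to d$ of $q\circ(F(s)\otimes b)$ satisfies $h\pt{5}=0$.
\end{enumerate}
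\end{thm}

\begin{proof}
By Corollary~\ref{cor:hat}, the family $\{\hat s\}_{s\in S}$ is consistent in~$\cK^+$, and its members have target~$\unit$. Since $\cK^+$ has a model, Corollary~\ref{cor:in} applies to this family and yields $F^+\colon\cK^+\to\cF$. Set $F=F^+\circ\iota$. For $s\colon x\to a$ in~$S$ we have
\[
F^+(\hat s)=F^+(q_a)\circ\big(F(s)\otimes F^+(b_a)\big).
\]
So $F(s_1)\otimes\cdots\otimes F(s_n)=0$ would force $F^+(\hat s_1)\otimes\cdots\otimes F^+(\hat s_n)=0$, which is excluded. This proves~\eqref{it:main-a}. For~\eqref{it:main-b}, take $b=F^+(b_a)$ and $q=F^+(q_a)$.
\end{proof}

\begin{cor}
\label{cor:residue}
For every $\cP\in\Spc(\cK)$ there exists a tt-functor $F_\cP\colon\cK\to\cF_\cP$ to a simple tt-category such that $\Ker(F_\cP)=\cP$. Moreover, for every $a\notin\cP$ there is an exact triangle in~$\cF_\cP$
\begin{equation}
\label{eq:uniform}
F_\cP(a)\otimes b\to\unit\xrightarrow{\ h\ }d\to\Sigma(F_\cP(a)\otimes b)
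\qquad\text{with}\qquad h\pt{5}=0.
\end{equation}
\end{cor}

\begin{proof}
The quotient $\cK/\cP$ has a model. Since $\cP$ is prime, the family $S=\{\id_a\}_{a\notin\cP}$ is consistent in~$\cK/\cP$. Let $F_\cP$ be the composite of $\cK\to\cK/\cP$ with the functor that Theorem~\ref{thm:main} provides for~$S$. It kills~$\cP$, and by~\eqref{it:main-a} it kills no other object. The triangle comes from~\eqref{it:main-b}.
\end{proof}

\begin{rem}
The triangle~\eqref{eq:uniform} shows that the objects $F_\cP(a)$, for $a\notin\cP$, are faithful up to a universal exponent. Let $g\colon x\to y$ be any morphism of~$\cF_\cP$ with $F_\cP(a)\otimes g=0$. Then $g$ vanishes on $F_\cP(a)\otimes b\otimes x\to x$. So $g$ factors through $h\otimes x$, and $g\pt{5}=0$.
\end{rem}

Next comes the nilpotence theorem. As usual, the target of the morphism can be a big object. Note that an $\EE_3$-enhanced functor $\sK\to\sF$ extends to a monoidal and colimit-preserving functor $\Ind(\sK)\to\Ind(\sF)$, for which we keep the same name.

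\begin{cor}
\label{cor:nilpotence}
Let $f\colon x\to Y$ be a morphism in $\Ind(\sK)$ with $x\in\sK$. Then $f$ is $\otimes$-nilpotent if and only if $F(f)$ is $\otimes$-nilpotent for every $\EE_3$-enhanced tt-functor $F\colon\cK\to\cF$ to a simple tt-category.
\end{cor}

\begin{proof}
One direction is clear. Suppose that $f$ is not $\otimes$-nilpotent. Since $x$ is compact, we can write $f$ as a filtered colimit of morphisms $f_\lambda\colon x\to y_\lambda$ in~$\sK$. The morphism $f\pt{n}$ factors through every $f_{\lambda_1}\otimes\cdots\otimes f_{\lambda_n}$, so the family $\{f_\lambda\}_\lambda$ is consistent. Choose $F$ for this family by Theorem~\ref{thm:main}. If $F(f)\pt{n}=0$, then compactness of $F(x)\pt{n}$ gives $F(f_\lambda)\pt{n}=0$ for some~$\lambda$. This contradicts Theorem~\ref{thm:main}\,\eqref{it:main-a}.
\end{proof}

We turn to the images of maps on spectra.

\begin{rec}
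\label{rec:procon}
The quasi-compact open subsets of the spectral space $\Spc(\cK)$ are the $\supp(a)\compl$ for $a\in\cK$; see~\cite[Proposition~2.14]{Bal05}. Supports of objects are closed under finite unions and intersections. Consequently, a subset is \emph{proconstructible}, that is, closed in the constructible topology, exactly when it is an intersection of subsets of the form
\[
\supp(a)\cup\supp(a')\compl=\{\cP\mid a\in\cP\Rightarrow a'\in\cP\}
\]
with $a,a'\in\cK$. This is the description used in~\cite[\S\,3]{BKV26}. It does not depend on rigidity.
\end{rec}

\begin{thm}
\label{thm:image}
A subset $C\subseteq\Spc(\cK)$ is the image of $\Spc(F)$ for some tt-functor $F\colon\cK\to\cL$ if and only if $C$ is proconstructible.
\end{thm}

\begin{proof}
The map $\Spc(F)$ is spectral, since the preimage of $\supp(a)$ is $\supp(F(a))$. It is therefore continuous for the constructible topologies, which are compact Hausdorff~\cite[\S\,1.3]{DST19}. So its image is proconstructible.

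Conversely, let $C$ be proconstructible. Using Corollary~\ref{cor:residue}, define
\[
F=(F_\cP)_{\cP\in C}\colon\ \cK\longrightarrow\cL\coloneqq\prod_{\cP\in C}\cF_\cP.
\]
For $\cP\in C$, the kernel of the projection $\cL\to\cF_\cP$ is a prime of~$\cL$ lying over~$\cP$. Thus the image of $\Spc(F)$ contains~$C$.

For the other inclusion, let $a,a'\in\cK$ be such that $C\subseteq\supp(a)\cup\supp(a')\compl$. We claim that $F(a')\in\ideal{F(a)}$. For each $\cP\in C$ with $a\notin\cP$, choose a triangle~\eqref{eq:uniform}. For each $\cP\in C$ with $a\in\cP$, take the triangle with $b=0$ and $h=\id_\unit$; for these primes we have $F_\cP(a')=0$. Together they form an exact triangle in~$\cL$
\[
F(a)\otimes b\to\unit\xrightarrow{\ h\ }d\to\Sigma(F(a)\otimes b)
\qquad\text{with}\qquad
h\pt{5}\otimes F(a')=0.
\]
Here it is essential that the exponent does not depend on~$\cP$. In $\cL/\ideal{F(a)}$ the morphism~$h$ is invertible, so $h\pt{5}\otimes F(a')$ is both invertible and zero. Hence its source $F(a')$ vanishes in this quotient, as claimed.

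It follows that every prime $\cQ$ of~$\cL$ containing $F(a)$ contains~$F(a')$. In other words, the image of $\Spc(F)$ lies in $\supp(a)\cup\supp(a')\compl$. By Recollection~\ref{rec:procon}, the intersection of all these subsets is~$C$.
\end{proof}

\section{Rational residue fields}
\label{sec:rational}

In this section $\cK$ is $\bbQ$-linear, that is, $\End_{\cK}(\unit)$ is a $\bbQ$-algebra. Every $2$-ring under~$\sK$ is then $\bbQ$-linear too. In this situation commutative algebras can replace Burklund's quotients. No coherence is lost, so the construction can be iterated.

\begin{dfn}
A morphism $s$ in a tt-category is \emph{unimodular} if $\id_\unit$ factors through $s\otimes b$ for some object~$b$.
\end{dfn}

\begin{rem}
\label{rem:unimodular}
Unimodular morphisms are preserved by tt-functors and by tensor products. If $s$ is unimodular, then every morphism~$g$ factors through $s\otimes b\otimes g$. Hence $s\otimes g=0$ implies $g=0$. In particular, in a non-zero tt-category every family of unimodular morphisms is consistent.
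\end{rem}

The algebra in the next proof goes back to Deligne~\cite[\S\,7]{Del90}. For the corresponding theory of rigid rational $2$-rings, see~\cite{BHR26}.

\begin{lem}
\label{lem:split}
Let $\{\alpha_i\colon\unit\to z_i\}_{i\in\Lambda}$ be a consistent family in~$\cK$. There is a morphism of $2$-rings $\sK\to\sL\neq0$ under which every $\alpha_i$ becomes a split monomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:merge}, it suffices to split a single morphism $\alpha\colon\unit\to z$ that is not $\otimes$-nilpotent. Form the pushout of commutative algebras in~$\Ind(\sK)$
\[
R=\Sym(z)\otimes_{\Sym(\unit)}\unit
\]
along the maps induced by $\alpha$ and by~$\id_\unit$. The composite $\unit\xrightarrow{\alpha}z\to R$ is the unit of~$R$. So $\alpha$ acquires a retraction after extension of scalars to~$R$. Let $\sL$ be the $2$-ring generated by the image of~$\sK$ in $R$-modules. It remains to show that $R\neq0$.

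Write $\Sym^n(z)=(z\pt{n})_{h\Sigma_n}$. Rationally we have $\Sym^n(\unit)\simeq\unit$ for all~$n$, and multiplication by the generator $e\colon\unit\to\Sym^1(\unit)$ shifts these summands. Hence the $\Sym(\unit)$-module~$\unit$ is the cofiber of $e-1$ on $\Sym(\unit)$. Therefore $R$ is the cofiber of $\alpha-1$ on $\Sym(z)$, that is,
\[
R\simeq\colim\big(\unit\xrightarrow{\alpha}\Sym^1(z)\xrightarrow{\alpha}\Sym^2(z)\xrightarrow{\alpha}\cdots\big).
\]
If $R=0$, then by compactness of~$\unit$ the composite
\[
\unit\xrightarrow{\alpha\pt{n}}z\pt{n}\to\Sym^n(z)
\]
vanishes for some~$n$. Composing with the transfer $\Sym^n(z)\to z\pt{n}$ gives
\[
0=\sum_{\sigma\in\Sigma_n}\sigma\circ\alpha\pt{n}=n!\cdot\alpha\pt{n}.
\]
So $\alpha\pt{n}=0$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:one-step}
Let $S$ be a consistent family of morphisms in~$\cK$. There is a morphism of $2$-rings $\sK\to\sL\neq0$ under which every member of~$S$ becomes unimodular, and every morphism of~$\cK$ becomes unimodular or $\otimes$-nilpotent.
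\end{prop}

\begin{proof}
By Zorn's Lemma we may enlarge $S$ to a maximal consistent set of morphisms of~$\cK$. By Corollary~\ref{cor:hat}, the family $\{\hat s\}_{s\in S}$ is consistent in~$\cK^+$. Applying Lemma~\ref{lem:split} to $(\sK^+)\op$ and taking opposites, we obtain $\sK^+\to\sL\neq0$ under which every~$\hat s$ becomes a split epimorphism. For $s\colon x\to a$, the morphism $\hat s$ factors through $\iota(s)\otimes b_a$. Hence every $s\in S$ becomes unimodular in~$\sL$.

Let $f$ be a morphism of~$\cK$ not in~$S$. By maximality, $f\pt{n}\otimes s_1\otimes\cdots\otimes s_m=0$ for some $n\geq1$ and $s_1,\ldots,s_m\in S$. By Remark~\ref{rem:unimodular}, $f\pt{n}$ vanishes in~$\sL$.
\end{proof}

We now iterate, in the spirit of the Nullstellensatzian objects of~\cite{BSY22,BHR26}.

\begin{thm}
\label{thm:rational}
Let $\cK$ be $\bbQ$-linear and let $S$ be a consistent family of morphisms in~$\cK$. There is a morphism of $2$-rings $\sK\to\sF$ such that $\cF=\Ho(\sF)$ is simple and:
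\begin{enumerate}[\rm(a)]
\item\label{it:rat-a}
Every member of~$S$ becomes unimodular in~$\cF$. In particular, $S$ remains consistent.
\item\label{it:rat-b}
Every morphism of~$\cF$ is unimodular or $\otimes$-nilpotent.
\item\label{it:rat-c}
For every non-zero $x\in\cF$ there exists $b\in\cF$ such that $\unit$ is a direct summand of $x\otimes b$. In particular, $x\otimes-$ is faithful, so $\cF$ is a tt-field.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:one-step} to~$S$ to get $\sK\to\sK_1$. Then apply it repeatedly to the empty family, to get a sequence of non-zero $2$-rings $\sK_1\to\sK_2\to\cdots$. Let $\sK_\infty$ be the colimit. It is non-zero, because $\id_\unit$ vanishes at no finite stage. Each of its morphisms comes from some~$\sK_n$ and is unimodular or $\otimes$-nilpotent from $\sK_{n+1}$ on.

Let $\sF$ be the Verdier quotient of~$\sK_\infty$ by a maximal proper tt-ideal. Then $\cF$ is simple and \eqref{it:rat-a} holds. Every morphism of a Verdier quotient is isomorphic to the image of a morphism, which gives~\eqref{it:rat-b}. Finally, let $x\neq0$ in~$\cF$. Since $0$ is prime in~$\cF$, the morphism $\id_x$ is not $\otimes$-nilpotent. It is therefore unimodular, and this is~\eqref{it:rat-c}.
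\end{proof}

\begin{cor}
\label{cor:field}
Let $\cK$ be $\bbQ$-linear and let $\cP\in\Spc(\cK)$. There is a morphism of $2$-rings $\sK\to\sF$ with kernel~$\cP$ such that $\Ho(\sF)$ is simple and satisfies \eqref{it:rat-b} and~\eqref{it:rat-c} of Theorem~\ref{thm:rational}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:rational} to $\cK/\cP$ and $S=\{\id_a\}_{a\notin\cP}$.
\end{proof}

These fields are also points in the homological sense. Write $\modd\cF$ for the abelian category of finitely presented modules over~$\cF$, with its right exact Day tensor product, and identify $\cF$ with the subcategory of representable modules. As in~\cite{Bal20}, a \emph{homological prime} is a maximal proper Serre $\otimes$-ideal of~$\modd\cF$.

\begin{prop}
\label{prop:homological}
Let $\cF$ be a non-zero tt-category in which every morphism is unimodular or $\otimes$-nilpotent. Then $\cF$ has exactly one homological prime.
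\end{prop}

\begin{proof}
Existence follows from Zorn's Lemma. For uniqueness, we first show that a proper Serre $\otimes$-ideal~$\cB$ contains no non-zero quotient $\unit/J$ of the unit. Write $J$ as the image of a morphism $p\colon c\to\unit$ of~$\cF$. If $p$ were unimodular, we would have
\[
\id_\unit=g\circ(p\otimes b)\circ t=p\circ(c\otimes g)\circ t
\]
for some $t\colon\unit\to c\otimes b$ and $g\colon b\to\unit$, and so $J=\unit$. Hence $p$ is $\otimes$-nilpotent. Let $J_n\subseteq\unit$ be the image of~$p\pt{n}$. Then $J_0=\unit$ and $J_n=0$ for large~$n$, and $J_n/J_{n+1}$ is a quotient of $c\pt{n}\otimes\unit/J$. So $\unit/J\in\cB$ would imply $\unit\in\cB$.

Now let $\cB\neq\cB'$ be homological primes. The modules admitting a finite filtration with subquotients in $\cB\cup\cB'$ form a Serre subcategory, which is a $\otimes$-ideal by right exactness. By maximality it contains~$\unit$. The top non-zero subquotient of such a filtration of~$\unit$ is a non-zero quotient of~$\unit$ that lies in $\cB$ or in~$\cB'$. We have just seen that this is impossible.
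\end{proof}

\section{Examples}
\label{sec:examples}

We end by justifying the two claims of the Introduction about the rigid theory, and with a comment on uniqueness.

\begin{exa}
\label{exa:Dminus}
Let $R\neq0$ be a commutative noetherian ring. Let $\cK=\Der^-(R)$ be the derived category of right bounded complexes of finitely generated $R$-modules, with the derived tensor product. It has a model. Its spectrum is studied by Matsui and Takahashi~\cite{MT17}, and is much larger than $\Spec(R)$ already for a discrete valuation ring. By Corollary~\ref{cor:residue}, all its primes have residue functors. When $R$ contains~$\bbQ$, they all have residue tt-fields, by Corollary~\ref{cor:field}.

None of these targets can be rigid. Indeed, the object $x=\bigoplus_{n\geq0}\Sigma^{2n}R$ satisfies
\[
x\simeq\unit\oplus\big((\Sigma\unit)\pt{2}\otimes x\big).
\]
Let $F\colon\cK\to\cL$ be a tt-functor such that $F(x)$ is dualizable, with categorical dimension $\delta\in\End_{\cL}(\unit)$. The dimension of an invertible object has square one. Hence $\delta=1+\delta$, which forces $\cL=0$.
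\end{exa}

\begin{exa}
\label{exa:graded}
Let $k$ be a field. Let $\cK=\bigoplus_{n\geq0}\Der^{\mathrm b}(k)$ be the bounded derived category of finite-dimensional vector spaces graded by non-negative weights, with the graded tensor product. Its proper tt-ideals are $0$ and the subcategories $\cK_{\geq n}$ of objects concentrated in weights at least~$n$, for $n\geq1$. The primes are $0$ and~$\cK_{\geq1}$.

The category $\cK$ is semisimple abelian, so $\modd\cK\simeq\cK$, and its only homological prime is~$\cK_{\geq1}$. Thus no homological prime lies over the prime~$0$. Note also that there is no non-zero morphism between $\unit$ and an object of $\cK_{\geq1}$, in either direction. Nevertheless the prime~$0$ has a residue functor, as it must. Here one can simply forget the weights.
\end{exa}

\begin{rem}
Residue functors at a given prime are not unique in general, even up to passing to a common extension. This already happens for the rigid category of~\cite[Theorem~A]{BHR26}. A localization of that category is $\bbQ$-linear, has $0$ as a prime, and contains an exact triangle $y\xrightarrow{w}\unit\xrightarrow{\alpha}z\to\Sigma y$ in which neither $w$ nor~$\alpha$ is $\otimes$-nilpotent on any non-zero object. Add either $w$ or~$\alpha$ to the family of identities of non-zero objects. Theorem~\ref{thm:rational} then gives two residue fields at the prime~$0$. In the first, $w$ is unimodular, and in the second, $\alpha$ is. Since $w\otimes\alpha=0$, they admit no compatible tt-functors to a common non-zero tt-category.
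\end{rem}

\end{document}
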